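# The Gaussian process limit of wide neural networks from one multinomial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin proved that a deep fully connected network with general i.i.d. weights converges, as a random continuous function, to a Gaussian process when its hidden widths tend to infinity. We give a short proof of this theorem under its original hypotheses. The proof rests on the multinomial expansion of the $p$-th moment of one layer. Taking the limit in this expansion gives the finite-dimensional distributions, and bounding it gives tightness. No central limit theorem, law of large numbers or Rosenthal-type inequality is invoked, and no random covariance matrix appears.

## 1. The theorem

Fix integers $L,n_0,n_{L+1}\ge1$ and constants $C_W>0$, $C_b\ge0$. Let $\sigma:\mathbb R\to\mathbb R$ be absolutely continuous on bounded intervals, with polynomially bounded almost-everywhere derivative. Then, for some $A>0$ and some integer $\kappa\ge1$,

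$$
|\sigma(s)-\sigma(t)|\le A\,(1+|s|^\kappa+|t|^\kappa)\,|s-t|\qquad(s,t\in\mathbb R). \tag{1}
$$

In particular, $\sigma$ is continuous and has polynomial growth.

Let $w^\ell_{ij}$ and $b^\ell_i$, for $1\le \ell\le L+1$ and $i,j\ge1$, be independent. The weights $w^\ell_{ij}$ share a fixed law with mean $0$, variance $C_W$ and all moments finite. The biases $b_i^\ell$ are $\mathcal N(0,C_b)$. Given hidden widths $n_1,\dots,n_L$ and $x\in\mathbb R^{n_0}$, put

$$
z^1_i(x)=b^1_i+\frac1{\sqrt{n_0}}\sum_{j=1}^{n_0}w^1_{ij}x_j,\qquad
z^{\ell+1}_i(x)=b^{\ell+1}_i+\frac1{\sqrt{n_\ell}}\sum_{j=1}^{n_\ell}w^{\ell+1}_{ij}\,\sigma\big(z^\ell_j(x)\big). \tag{2}
$$

The network is $(z_i^{L+1})_{i\le n_{L+1}}$. We define $z_i^\ell$ for all $i\ge1$ for convenience; the extra neurons do not affect the network.

The limiting processes are defined recursively. Let $g^1_i=z^1_i$. These are i.i.d. in $i$, do not depend on the hidden widths, and need not be Gaussian. For $\ell\ge1$, let $g^{\ell+1}_1,g^{\ell+1}_2,\dots$ be i.i.d. centered Gaussian processes, independent of the weights and biases, with covariance

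$$
K^{\ell+1}(x,y)=C_b+C_W\,\mathbb E\big[\sigma(g^\ell_1(x))\,\sigma(g^\ell_1(y))\big]. \tag{3}
$$

This kernel is finite and positive semidefinite. Formula (3) is Hanin's initial condition when $\ell=1$ and his recursion when $\ell\ge2$.

**Theorem** (Hanin [9, Theorem 1.2])**.** *Let $T\subset\mathbb R^{n_0}$ be compact. As $\min(n_1,\dots,n_L)\to\infty$, the network $(z_i^{L+1})_{i\le n_{L+1}}$ converges weakly in $C(T,\mathbb R^{n_{L+1}})$ to a continuous version of $(g_i^{L+1})_{i\le n_{L+1}}$. Moreover, for all $i,x,y$,*

$$
\operatorname{Cov}\big(z_i^{L+1}(x),z_i^{L+1}(y)\big)\to K^{L+1}(x,y).
$$

The widths may grow at arbitrary relative rates, and the kernels may be degenerate.

## 2. Earlier proofs and what is new

Neal [13] treated one hidden layer. For deep networks with Gaussian weights, Lee et al. [11] let the widths grow one after another. Matthews et al. [12] let them grow together, using a central limit theorem (CLT) for exchangeable arrays. Bracale et al. [5] proved convergence in function space for Gaussian weights and Lipschitz $\sigma$, using Kolmogorov's tightness criterion.

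Hanin [9] proved the theorem above through two propositions and nine lemmas. Rates of convergence for non-Gaussian weights, at finitely many inputs and for Lipschitz or smoother activations, were later obtained in [2, 6, 8].

The simplest proof I know of at this level of generality is that of Bassetti and De Palma [3]. They omit biases, but they cover convolutional networks, which include fully connected ones, and they need only finitely many moments.

Both [9] and [3] condition on the previous layer and approximate the conditional law by a Gaussian with random covariance. They then prove a law of large numbers (LLN) for that covariance. A separate moment inequality is needed as well.

| Task | Hanin [9] | Bassetti–De Palma [3] | This paper |
|---|---|---|---|
| Moment bounds | Latała's inequality | Conditional Rosenthal inequality | Identity (4) |
| Gaussian limit | Gaussian weights first, then Lindeberg swapping | Conditional Lyapunov CLT with an error bound | Identity (4) and the method of moments |
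| Random covariance | LLN for collective observables | LLN for exchangeable arrays, via Skorokhod representation | Does not arise |
| Tightness | Layerwise Lipschitz bounds by chaining | Kolmogorov's criterion | Kolmogorov's criterion |

**What is new** is the proof. The elementary expansion that gives the moment bounds also gives the limit, so the whole conditional argument can be dropped.

The apparent obstacle to a moment proof is that $\sigma$ need not be a polynomial, so moments of one layer are not finite combinations of moments of the previous layer. The moment proof of Muça Cirone, Hamdan and Salvi [7], for example, expands the entire network in graphs and is restricted to polynomial activations. We instead apply the method of moments *at every layer*. Convergence of moments to those of a Gaussian implies convergence for all continuous test functions of polynomial growth. That class is stable under composition with $\sigma$, so the induction closes. To my knowledge, the theorem has not been proved this way before.

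**Borrowed ideas.** The infinite array of neurons and the induction on layers through exchangeable linear projections come from [12]. The expansion (4) underlies the Chebyshev–Markov proof of the CLT. That it works with independence replaced by symmetry and a "singleton condition" is familiar in noncommutative probability [1, 14]. The tightness step follows [5, 3], with (4) in place of their moment estimates. Layerwise recursions for correlation functions, with Gaussian weights, appear in [15].

## 3. Proof

Write $\|U\|_p=(\mathbb E|U|^p)^{1/p}$. We use two textbook facts, whose short proofs are recalled in the appendix.

**Fact A** (method of moments; [4, Theorems 25.12, 29.4, 30.2])**.** *Let $U_\nu$ be random vectors in $\mathbb R^m$ with all moments finite, and let $G$ be a centered, possibly degenerate, Gaussian vector. Suppose $\mathbb E(t\cdot U_\nu)^p\to\mathbb E(t\cdot G)^p$ for all $t\in\mathbb R^m$ and all integers $p\ge1$. Then $\mathbb Ef(U_\nu)\to\mathbb Ef(G)$ for every continuous $f$ of polynomial growth.*

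**Fact B** (Kolmogorov's criterion; cf. [10, Corollary 16.9])**.** *Let $Z_\nu$ be continuous real processes on a closed cube $Q\subset\mathbb R^d$. Suppose that for some $p>d$ and $C<\infty$ we have $\|Z_\nu(x)\|_p\le C$ and $\|Z_\nu(x)-Z_\nu(y)\|_p\le C|x-y|$ for all $\nu,x,y$. Then $(Z_\nu)$ is tight in $C(Q)$.*

### 3.1. The expansion

Call a sequence of real random variables $X_1,X_2,\dots$ *admissible* if it is exchangeable, has all moments finite, and satisfies

$$
\mathbb E[X_1^{a_1}\cdots X_k^{a_k}]=0\quad\text{whenever some exponent }a_j\text{ equals }1.
$$

**Lemma.** *Let $(X_j)$ be admissible and let $S=n^{-1/2}(X_1+\dots+X_n)$.*

*(a) For every even $p\ge2$, we have $\|S\|_p\le p\,\|X_1\|_p$.*

*(b) Let $n$ and $(X_j)$ vary so that $n\to\infty$ and each mixed moment of $(X_j)$ converges to that of a fixed i.i.d. sequence $(Y_j)$ with all moments finite. Then each moment of $S$ converges to that of $\mathcal N(0,\mathbb EY_1^2)$.*

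*Proof.* Expand $S^p$ and group the monomials by the number $k$ of distinct indices they contain. By exchangeability, the $\binom nk$ sets of indices contribute equally. Monomials with an exponent equal to $1$ have mean zero. Hence

$$
\mathbb ES^p=\sum_{1\le k\le p/2}\frac{\binom nk}{n^{p/2}}
\sum_{\substack{a_1+\dots+a_k=p\\ a_1,\dots,a_k\ge2}}
\frac{p!}{a_1!\cdots a_k!}\;\mathbb E[X_1^{a_1}\cdots X_k^{a_k}]. \tag{4}
$$

(a) The factor $\binom nk n^{-p/2}$ is at most $1$. By Hölder's inequality, each expectation is at most $\|X_1\|_p^p$ in absolute value. The multinomial coefficients add up to at most $\sum_{k\le p/2}k^p\le(p/2)^{p+1}\le p^p$.

(b) The expectations in (4) converge, so the terms with $k<p/2$ tend to zero. If $p$ is odd, there are no other terms. If $p=2k$, one term remains, with $a_1=\dots=a_k=2$. It tends to

$$
\frac1{k!}\cdot\frac{(2k)!}{2^k}\,(\mathbb EY_1^2)^k,
$$

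which is the $2k$-th moment of $\mathcal N(0,\mathbb EY_1^2)$. ∎

### 3.2. Each layer is an admissible sum

Fix $1\le\ell\le L$, finitely many inputs $x_\alpha\in\mathbb R^{n_0}$, and finitely many real numbers $t_{i\alpha}$. By (2),

$$
\sum_{i,\alpha}t_{i\alpha}\,z_i^{\ell+1}(x_\alpha)=B+\frac1{\sqrt{n_\ell}}\sum_{j=1}^{n_\ell}X_j, \tag{5}
$$

where

$$
B=\sum_{i,\alpha}t_{i\alpha}\,b_i^{\ell+1},\qquad
X_j=\sum_i w^{\ell+1}_{ij}\sum_\alpha t_{i\alpha}\,\sigma\big(z_j^\ell(x_\alpha)\big).
$$

Here $B$ is a centered Gaussian independent of $(X_j)$. The sequence $(X_j)$ is admissible:

- *Exchangeability.* Each $z_j^\ell$ is the same function of the earlier layers and of the $j$-th row of parameters in layer $\ell$. These rows are i.i.d. and independent of the earlier layers, so $(z_j^\ell)_j$ is exchangeable. The columns $(w_{ij}^{\ell+1})_i$ are i.i.d. and independent of $(z_j^\ell)_j$, so $(X_j)$ is exchangeable too.
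- *Finite moments.* At fixed widths, $|X_j|$ is bounded by a polynomial in finitely many weights and biases.
- *Exponent one.* If $a_j=1$, then $X_1^{a_1}\cdots X_k^{a_k}$ is linear in the column $(w_{ij}^{\ell+1})_i$. This column is centered and independent of all the other variables in the product, so the product has mean zero.

### 3.3. Finite-dimensional distributions

Take limits along any sequence of widths with $\min(n_1,\dots,n_L)\to\infty$. We prove by induction on $\ell=1,\dots,L+1$ that

$$
\mathbb E f\big((z_i^\ell(x_\alpha))_{i\le m,\,\alpha}\big)\longrightarrow
\mathbb E f\big((g_i^\ell(x_\alpha))_{i\le m,\,\alpha}\big) \tag{6}
$$

for every $m$, every finite family of inputs, and every continuous $f$ of polynomial growth.

For $\ell=1$ the two sides are equal. Assume (6) for some $\ell\le L$ and consider (5). Define $Y_j$ like $X_j$, with $g_j^\ell$ in place of $z_j^\ell$. The $Y_j$ are i.i.d. with all moments finite.

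Integrating out the weights of layer $\ell+1$ gives

$$
\mathbb E[X_1^{a_1}\cdots X_k^{a_k}]=\mathbb E\,P\big((\sigma(z_j^\ell(x_\alpha)))_{j\le k,\,\alpha}\big),
$$

where $P$ is a polynomial that does not depend on the widths. The same identity, with the same $P$, holds for $Y$ and $g^\ell$. The composition of $P$ with $\sigma$ is continuous and has polynomial growth. So, by (6), the mixed moments of $(X_j)$ converge to those of $(Y_j)$.

Apply part (b) of the Lemma, and add the independent Gaussian $B$ using the binomial formula. The moments of (5) converge to those of a centered Gaussian with variance

$$
\begin{aligned}
\mathbb EB^2+\mathbb EY_1^2
&=\sum_i\Big[C_b\Big(\sum_\alpha t_{i\alpha}\Big)^2+C_W\,\mathbb E\Big(\sum_\alpha t_{i\alpha}\,\sigma(g_1^\ell(x_\alpha))\Big)^2\Big]\\
&=\sum_i\sum_{\alpha,\beta}t_{i\alpha}t_{i\beta}\,K^{\ell+1}(x_\alpha,x_\beta).
\end{aligned}
$$

This is the variance of $\sum_{i,\alpha}t_{i\alpha}g_i^{\ell+1}(x_\alpha)$. Since the $t_{i\alpha}$ are arbitrary, Fact A gives (6) for $\ell+1$.

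At $\ell=L+1$, bounded $f$ in (6) give convergence of the finite-dimensional distributions. Linear and quadratic $f$ give convergence of the covariances.

### 3.4. Tightness

Let $Q$ be a closed cube containing $T$. We prove by induction on $\ell$ that for every even $p\ge2$ there is a constant $C_{\ell,p}$, independent of the widths, such that

$$
\|z_1^\ell(x)\|_p\le C_{\ell,p},\qquad
\|z_1^\ell(x)-z_1^\ell(y)\|_p\le C_{\ell,p}\,|x-y|\qquad(x,y\in Q). \tag{7}
$$

For $\ell=1$ this holds because $z_1^1$ is affine and its coefficients have all moments. Assume (7) for some $\ell\le L$ and all even $p$. By (1) and the Cauchy–Schwarz inequality,

$$
\|\sigma(U)-\sigma(V)\|_p\le A\big(1+\|U\|_{2\kappa p}^\kappa+\|V\|_{2\kappa p}^\kappa\big)\,\|U-V\|_{2p}.
$$

Take $U=z_1^\ell(x)$, with $V=0$ and then with $V=z_1^\ell(y)$. This shows that $h=\sigma\circ z_1^\ell$ also satisfies bounds of the form (7).

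Both $z_1^{\ell+1}(x)$ and $z_1^{\ell+1}(x)-z_1^{\ell+1}(y)$ have the form (5), the latter with $B=0$. Part (a) of the Lemma therefore gives

$$
\begin{aligned}
\|z_1^{\ell+1}(x)\|_p&\le\|b_1^{\ell+1}\|_p+p\,\|w_{11}^{\ell+1}\|_p\,\|h(x)\|_p,\\
\|z_1^{\ell+1}(x)-z_1^{\ell+1}(y)\|_p&\le p\,\|w_{11}^{\ell+1}\|_p\,\|h(x)-h(y)\|_p.
\end{aligned}
$$

This proves (7) for $\ell+1$.

Now take $\ell=L+1$ and an even $p>n_0$. The $n_{L+1}$ output coordinates are continuous and have the same law, so Fact B shows that the network is tight in $C(Q,\mathbb R^{n_{L+1}})$. By §3.3, every subsequential limit has the finite-dimensional distributions of $(g_i^{L+1})_{i\le n_{L+1}}$, and these determine a law on $C(Q,\mathbb R^{n_{L+1}})$. By Prokhorov's theorem, that process has a continuous version on $Q$ and the network converges weakly to it. Restriction from $Q$ to $T$ is continuous, which proves the Theorem. ∎

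## 4. Remarks on scope

1. Statement (6) gives more than the Theorem asks for, including convergence of all joint moments. Its proof uses only that $\sigma$ is continuous with polynomial growth. Inequality (1) is needed only for tightness.

2. The proof uses Hanin's hypothesis that all moments of the weights are finite. It does not recover the finite-moment extension in [3].

3. The high-probability Lipschitz bound of [9, Proposition 2.2] is an intermediate step there and is not part of the Theorem. We neither use it nor prove it.

## Appendix. The two textbook facts

**Proof of Fact A.** Fix $t$, and put $\xi_\nu=t\cdot U_\nu$, $\xi=t\cdot G$ and $v=\mathbb E\xi^2$. For real $s$, the function $e^{\mathrm is}$ differs from its Taylor polynomial of degree $2k-1$ by at most $s^{2k}/(2k)!$. Convergence of moments therefore gives, for every $k$,

$$
\limsup_\nu\big|\mathbb Ee^{\mathrm i\xi_\nu}-\mathbb Ee^{\mathrm i\xi}\big|\le\frac{2\,\mathbb E\xi^{2k}}{(2k)!}=\frac{2\,(v/2)^k}{k!}.
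$$

The right side tends to $0$ as $k\to\infty$. By Lévy's continuity theorem, $U_\nu\to G$ in law, and hence $f(U_\nu)\to f(G)$ in law. Each even moment of each coordinate of $U_\nu$ is bounded in $\nu$, so $f(U_\nu)$ is bounded in $L^2$. It is therefore uniformly integrable, and the means converge. ∎

**Proof of Fact B.** Rescale so that $Q=[0,1]^d$, and write $Z=Z_\nu$. For $r\ge0$, let $D_r$ be the maximum of $|Z(u)-Z(v)|$ over $u,v\in Q\cap2^{-r}\mathbb Z^d$ with $|u-v|_\infty\le2^{-r}$. There are at most $6^d2^{rd}$ such pairs. Bounding $D_r^p$ by the sum over these pairs gives $\|D_r\|_p\le C'2^{-r(1-d/p)}$, with $C'$ independent of $\nu$. Fix $0<\gamma<1-d/p$. Then

$$
M=|Z(0)|+\sum_{r\ge0}2^{r\gamma}D_r
$$

has mean bounded uniformly in $\nu$.

Let $s\ge0$ be an integer and suppose $|x-y|_\infty\le2^{-s}$. Round $x$ and $y$ down to the grids $2^{-r}\mathbb Z^d$ for $r\ge s$. The two roundings at level $s$ are within $2^{-s}$ in the maximum norm. The roundings of one point at levels $r$ and $r+1$ are within $2^{-r-1}$. Telescoping and continuity give

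$$
|Z(x)-Z(y)|\le2\sum_{r\ge s}D_r\le2^{1-s\gamma}M.
$$

By the Arzelà–Ascoli theorem, on the event $\{M\le R\}$ the path $Z$ lies in a compact subset of $C(Q)$ that does not depend on $\nu$. By Markov's inequality, $\mathbb P(M>R)\to0$ as $R\to\infty$, uniformly in $\nu$. ∎
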